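# Discrete time crystals without disorder: rigidity at infinite temperature from power-law interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Period doubling from generic initial states of a driven spin system is usually attributed to quenched disorder. We prove that power-law interactions can take its place for a parametrically long time. We treat the kicked Ising model proposed for trapped ions, with uniform couplings $J/r^\alpha$ in $d$ dimensions, arbitrary longitudinal fields and pulse error $\epsilon$. For every $\alpha>d$ and $J\neq0$, almost all spins in almost all $z$-product states oscillate with nearly full amplitude for $\epsilon^{-\kappa}$ periods, whenever $\kappa<\max\{5/2,\ \alpha/d+1/2-d/\alpha\}$. The bound is uniform in the volume and exceeds the golden-rule time $\epsilon^{-2}$. It needs neither a fast drive nor a cold initial state. The spin configuration supplies its own random fields, and the spins that these fields leave resonant are too dilute to free the others.

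---

An ordered phase is recognized by what it keeps fixed when its parameters are changed. For a discrete time crystal (DTC) this is a period, twice that of the drive [1–3]. Since driven systems tend to heat, the standard ways of protecting that period invoke quenched disorder [1–3], a fast drive together with a cold initial state [4,5], or a nearly conserved global charge [6].

Yao, Potter, Potirniche and Vishwanath [1] mapped the rigidity of a disordered DTC and proposed a trapped-ion version with power-law couplings. Their evidence for that version came from simulations of about ten spins, and an experiment followed [7]. It was later argued that the random fields of this model are removed by the spin echo and cannot localize it [8,9]. The strongest general results for power-law systems are the prethermal theorems of Machado *et al.* [5], realized with ions in Ref. [10]. They give an exponentially long lifetime, but require a high drive frequency and an initial state below an ordering temperature. Generic product states are expected to lose the signal quickly [5,9]. For such states we know of no previous lifetime bound in this model beyond the elementary one of order $1/\epsilon$.

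Here we establish three results. The first is a rigidity theorem for the ion model at infinite temperature, in arbitrarily large systems and with no disorder. The second is the estimate behind it: the local fields of a random spin configuration have a bounded joint density, however the sites are arranged. The third is a construction of nearly conserved spin operators that remains valid when resonant spins perturb each other at long range.

*Rigidity without disorder*—Let $\Lambda\subset\mathbb Z^d$ be a box of $L$ spins with Pauli operators $X_i,Z_i$. One period of the drive is $U=e^{-iH_2}e^{-iH_1}$, with

$$
H_1=\sum_i\Big(\frac\pi2-\epsilon_i\Big)X_i,\qquad
H_2=J\sum_{i<j}\frac{Z_iZ_j}{|i-j|^\alpha}+\sum_iB_iZ_i. \tag{1}
$$

For $d=1$ and $\epsilon_i=\epsilon$ this is the ion model of Ref. [1]. With $Z_x(n)=U^{-n}Z_xU^n$, the infinite-temperature autocorrelation is

$$
R(n)=\frac1L\sum_x2^{-L}\,\mathrm{tr}\,[Z_x(n)Z_x].
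$$

**Theorem.** *Let $\alpha>d$, $J\ne0$, and*

$$
0<\kappa<\kappa_*=\max\Big\{\frac52,\ \frac\alpha d+\frac12-\frac d\alpha\Big\}. \tag{2}
$$

*There are $c,C>0$, depending only on $d,\alpha,J,\kappa$, with the following property. For $0<\epsilon<1$, any box whose sides are at least $1/\epsilon$, any fields $B_i$, and any errors $|\epsilon_i|\le\epsilon$,*

$$
0\le1-(-1)^nR(n)\le C\epsilon^c\qquad\text{for all }0\le n\le\epsilon^{-\kappa}. \tag{3}
$$

The proof is in the Supplemental Material. The fields may be random, uniform or zero.

Equation (3) is an average of the nonnegative numbers $1-(-1)^ns_x\langle s|Z_x(n)|s\rangle$ over sites $x$ and product states $s\in\{\pm1\}^\Lambda$. By Markov's inequality, all but a fraction $O(\epsilon^{c/2})$ of these states have a site- and time-averaged subharmonic amplitude $1-O(\epsilon^{c/2})$. Averaging (3) over $n$ also shows that all but $O(\epsilon^c)$ of the spectral weight of $R$ lies within $O(\epsilon^\kappa)$ of half the drive frequency.

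*Self-generated fields*—Over two periods the $B_i$ cancel from the diagonal part of the evolution. The phase cost of reversing spin $i$ is then $-4Js_i\sum_js_j|i-j|^{-\alpha}$. In a typical configuration this is a sum of random signs with a smooth density, which is positive at zero. A golden-rule estimate therefore predicts decay after about $\epsilon^{-2}$ periods. The theorem shows that this estimate fails: only a small fraction of the spins is resonant, and that fraction is not replenished on this time scale.

Localization by the configuration itself was proposed by Kagan and Maksimov [11]. De Roeck and Huveneers [12] proved an asymptotic form of it for bosons with short-range interactions, using a normal form and resonant clusters, and we follow that general strategy. Related slow dynamics has been found, largely numerically, in clean long-range chains [13–15]. Smoothing of a binary distribution by a power-law kernel was exploited for Anderson models by Chulaevsky [16].

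*Spectral diffusion*—The new difficulty is that each resonant spin shifts the field of every other spin [17]. Heuristically, a resonance window of width $p$ activates a density $p$ of spins. These lie a distance $p^{-1/d}$ apart and cause shifts of order $p^{\alpha/d}$. For $\alpha>d$ the shifts are smaller than the window, so the process closes on itself. For $\alpha<d$ it should run away, as in the avalanches of Ref. [18].

The proof implements this closure as an iteration. Each spin is declared frozen or active using far fields from which the active spins of the previous round have been erased. The iteration is a contraction, and its output is nearly conserved. The lifetime bound is set by the weak processes that we discard, such as the joint reversal of two distant spins with opposite detunings.

*Experimental consequences*—Equation (2) gives the following exponents.

| Interaction | $d$ | $\alpha$ | $\kappa_*$ |
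|---|---|---|---|
| Ion chain of Ref. [1] | 1 | 3/2 | 5/2 |
| Dipolar chain | 1 | 3 | 19/6 |
| Dipolar plane | 2 | 3 | 5/2 |
| Van der Waals chain | 1 | 6 | 19/3 |
| Van der Waals plane | 2 | 6 | 19/6 |

The theorem includes the range $d<\alpha<2d$, where resonance counting casts doubt on many-body localization even with disorder [19]. It also bears on the proposal to identify a localized DTC by site-resolved oscillations from generic initial states [9]. At finite times, a clean long-range system can pass that test.

To conclude, power-law interactions alone make the subharmonic response rigid for typical states, well beyond the golden-rule time. The statement is asymptotic as $\epsilon\to0$ at fixed $J$, and we have not estimated the constants for present-day chain lengths. We do not prove an infinite lifetime, optimality of $\kappa_*$, or anything about a particular state such as the fully polarized one.

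---

# Supplemental Material

## S1. Conventions and two reductions

We may assume that $\epsilon$ is small. The symbol $\lesssim$ hides constants and fixed powers of $\ln(1/\epsilon)$. Constants may depend on the auxiliary parameters below, but not on $\epsilon$, $\Lambda$, $B_i$ or $\epsilon_i$.

Probabilities refer to the uniform measure on configurations $s$. We write $s^S$ for $s$ with the spins in $S$ reversed, $X_S=\prod_{i\in S}X_i$, and $|\omega|_*=\mathrm{dist}(\omega,2\pi\mathbb Z)$. Set

$$
\|O\|_2^2=2^{-L}\mathrm{tr}\,O^\dagger O,\qquad \|O\|_{\rm av}^2=L^{-1}\sum_x\|O_x\|_2^2,
$$

the latter for a family $O=(O_x)$. Then $1-(-1)^nR(n)=\frac12\|(-1)^nZ(n)-Z\|_{\rm av}^2$.

**Polynomial volume.** Let $n_0=\epsilon^{-\kappa}$, and let $\Lambda_t$ consist of the sites within sup-distance $tr$ of $x$. Evolve $Z_x$ while deleting, in period $t+1$, all couplings that leave $\Lambda_{t+1}$. After $t$ periods the result is supported in $\Lambda_t$.

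The deleted couplings that touch $\Lambda_t$ are mutually orthogonal, so their sum has squared $2$-norm at most $C(n_0r)^dr^{d-2\alpha}$. The total error in $2$-norm is therefore at most $Cn_0^{1+d/2}r^{d-\alpha}$. This is below $\epsilon$ when $r$ is a large fixed power of $1/\epsilon$. (This is a crude light cone of the type studied in Ref. [20].)

Put $L_0=n_0r/\epsilon$, and cut every side longer than $2L_0$ into pieces of length between $L_0$ and $2L_0$. For all but a fraction $O(\epsilon)$ of sites, the truncated evolution is the same in $\Lambda$ and in the smaller box. We may thus assume that $L$ is at most a fixed power of $1/\epsilon$.

**Echo.** Define

$$
D=e^{-iJ\sum_{i<j}Z_iZ_j|i-j|^{-\alpha}},\qquad P=e^{-i\sum B_iZ_i}X_\Lambda,\qquad V_0=\sum\epsilon_iX_i .
$$

Up to a phase, $U=DPe^{iV_0}$, where $P^2=1$ and $[P,D]=0$. Hence

$$
U^2=D^2\,\mathcal T e^{-i\int_0^1V(t)dt},
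$$

with $V=-2V_0$ for $t<1/2$ and $V=-2D^{-1}PV_0PD$ for $t>1/2$. Conjugation by $D^2$ gives $D^{-2}X_SD^2=X_Se^{i\omega_S}$, with the *detuning*

$$
\omega_S(s)=-4J\sum_{i\in S,\,j\notin S}s_is_j|i-j|^{-\alpha}.
$$

For $S\subset W$, let $y_S^W(s)$ be the minimum of $|\omega_S|_*$ over the values of the spins in $W$.

**Parameters.** Fix a small $\eta>0$ and set

$$
\theta=d/\alpha,\qquad \Delta=\epsilon^{1-\eta},\qquad \xi=\Delta^{-\theta}.
$$

We use regime I if $\kappa<5/2$. Otherwise we use regime II, and then $\theta<1/2$.

| | $\Delta_1$ | $v$ | $\rho$ | $\delta_{\min}$ |
|---|---|---|---|---|
| I | $\epsilon^\eta$ | $\Delta_1^{-(1+\theta)/2}$ | $1$ | $\Delta_1$ |
| II | $\epsilon^\eta/v$ | $\xi\epsilon^{-\eta}$ | $\Delta_1/\Delta$ | $\Delta$ |

Finally put

$$
\ell=v^{1/d},\qquad\gamma=\ell^{-\alpha}/\delta_{\min},\qquad b=\epsilon^2/\Delta_1^2,\qquad a=b\rho^{-1/\theta}.
$$

In both regimes $\Delta\le\Delta_1$, and each of $\gamma$, $v\Delta_1$, $\epsilon/\Delta_1$ and $b/\Delta$ is a positive power of $\epsilon$. After $\eta$ we choose an expansion order $N$, and after $N$ two integers $K$ and $m$.

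## S2. Joint distribution of the detunings

We identify subsets of $W$ with vectors in $\mathbb F_2^W$.

**Lemma 1.** *Let $|W|\le w$ with $w$ fixed, and let $S_1,\dots,S_n\subset W$ be independent over $\mathbb F_2$. For $\delta_t\in[\epsilon,\pi]$,*

$$
\mathbb P\big(y^W_{S_t}\le\delta_t\ \text{for all }t\big)\le C\prod_t\delta_t ,
$$

*uniformly in the positions of the sites of $W$.*

*Proof.* Put $h_i=\sum_{j\notin W}s_j|i-j|^{-\alpha}$ for $i\in W$. We first show that

$$
|\mathbb E\,e^{i\zeta\cdot h}|\le Ce^{-|\zeta|^c}\qquad\text{for }|\zeta|:=\max_i|\zeta_i|\le C/\epsilon. \tag{S1}
$$

The left side equals $\prod_{j\notin W}|\cos f(j)|$, where $f(x)=\sum_{i\in W}\zeta_i|x-i|^{-\alpha}$. We may assume $|\zeta|$ large. Let $|\zeta_{i_0}|=|\zeta|$, fix an integer $k_0>4(\alpha+8w)$, and set $r=|\zeta|^{1/(2k_0)}\ll1/\epsilon$.

Choose a lattice point $x$ such that:

- the ball of radius $r$ about $x$ lies in the box;
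- $\mathrm{dist}(x,W)\ge2r$ and $|x-i_0|\le Cr$;
- $|x-i|\ne|x-i_0|$ for every other $i\in W$.

Such a point exists because a boundary layer, $w$ balls and $w$ hyperplanes cannot fill a cube whose side is a large multiple of $r$.

*A large derivative.* Let $z_i=|x-i|^{-2}$. Since $\alpha>d$,

$$
(\nabla^2)^kf(x)=c_k\sum_i\zeta_i|x-i|^{-\alpha}z_i^k,\qquad c_k\ne0 .
$$

Squared distances are integers, so $|z_{i_0}-z_i|\ge cr^{-4}$ for $i\neq i_0$. Combine the sums with $k_0\le k<k_0+w$ using the coefficients of the polynomial $\prod_{i\ne i_0}(z-z_i)$, which are bounded. Only the term $i_0$ survives, so one of these sums has modulus at least $cr^{-\alpha-4w}$.

The operator $(\nabla^2)^k$ is a fixed linear combination of operators $(u\cdot\nabla)^{2k}$ with bounded integer vectors $u$. For one such $u$, the function $g(t)=f(x+tu)$ therefore satisfies $|g^{(2k_0+n)}(0)|\ge cr^{-\alpha-4w}$ for some $0\le n\le2w$. In the other direction,

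$$
|g^{(2k_0+n)}(t)|\le C_nr^{-\alpha-n}\qquad(n\ge0,\ |t|\le r^{1/4}). \tag{S2}
$$

*A nearly constant derivative.* Maximize $r^{n/2}|g^{(2k_0+n)}(0)|$ over $0\le n\le16w$. By (S2) the maximizer has $n\le8w$. Write $k=2k_0+n$ and $g_*=|g^{(k)}(0)|$ for it. Then

$$
cr^{-\alpha-8w}\le g_*\le Cr^{-\alpha}.
$$

Expand $g^{(k)}(t)$ through derivatives of order $2k_0+16w$. For $|t|\le r^{1/4}$, the $j$th term is at most $g_*r^{-j/4}$ by maximality. By (S2) the remainder is $O(r^{-\alpha-12w})$. Thus $g^{(k)}(t)=(1+o(1))g^{(k)}(0)$ on this interval.

*Many small cosines.* Let $q=\lfloor g_*^{-1/k}\rfloor$, so that $1\le q\le r^{1/8}$. Every $k$th finite difference of $g$ with step $q$ in the interval has modulus in $[2^{-k-1},2]$. Its distance from $\pi\mathbb Z$ is therefore at least $2^{-k-1}$. One of its $k+1$ sample values must then be at least $2^{-2k-1}$ from $\pi\mathbb Z$. There are $cr^{1/8}$ disjoint such blocks of integer points, which proves (S1).

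*Conclusion.* For each $t$, fix the values of the spins in $W$ at which $\omega_{S_t}$ is evaluated. There are boundedly many choices. Then $\omega_{S_t}=-4J\sum_{i\in S_t}\pm h_i+\text{const}$. The matrix of signs has full rank modulo 2, hence over $\mathbb R$, and it belongs to a finite set of matrices. By (S1), the joint characteristic function of the detunings has a bounded integral over $[-1/\epsilon,1/\epsilon]^n$.

Esseen's inequality [21] bounds the probability of a box with half-widths $\delta_t$ by $C\prod_t\delta_t$ times the integral of the modulus of that function over $\prod_t[-1/\delta_t,1/\delta_t]$. Detunings are bounded, so only boundedly many multiples of $2\pi$ need be considered. ∎

## S3. Normal form

We use successive changes of frame, as in Refs. [12,22], and keep track of the small denominators.

A *diagram* $\mathfrak d$ of order $k$ consists of:

- a set $A$ of at most $k$ sites, with a spanning tree of edge lengths $r_e$;
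- a flipped set $S\subset A$;
- sets $S_1,\dots,S_{k-1}\subset A$ that together with $S$ span $\mathbb F_2^A$.

If $|A|\ge2$ we call the diagram *multi-site*. In that case one edge $e_1$ is marked, and $S_1=\{i_1\}$ is an endpoint of $e_1$. A diagram of order one is a *flip*, with $A=S=\{i\}$.

Put $\delta_A=\Delta_1$ if $|A|=1$ and $\delta_A=\Delta$ otherwise. Write $y_\nu=y^A_{S_\nu}$ and $\varphi_\delta(r)=\min(1,r^{-\alpha}/\delta)$. The *majorant* of $\mathfrak d$ is

$$
M_{\mathfrak d}=\epsilon\prod_{\nu\ge1}\frac{\epsilon}{\Delta_1+y_\nu}\qquad(|A|=1),
$$

$$
M_{\mathfrak d}=\frac{\epsilon^2\varphi_{\Delta_1}(r_{e_1})}{\Delta_1+y_1}\prod_{\nu\ge2}\frac{\epsilon}{\Delta+y_\nu}\prod_{e\ne e_1}\varphi_\Delta(r_e)\qquad(|A|\ge2).
$$

For a multi-site diagram, $M_{\mathfrak d}\le b(\epsilon/\Delta)^{k-2}\le b$.

A *term* with diagram $\mathfrak d$ is an operator $X_SF$ with $F$ diagonal. Here $F$ is a function of the spins in $A$ and a smooth function of the fields $h_i=\sum_{j\notin A}s_j|i-j|^{-\alpha}$, $i\in A$, and it obeys

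$$
|\partial_h^\mu F|\le C_\mu\delta_A^{-|\mu|}M_{\mathfrak d}. \tag{S3}
$$

Both sides are regarded as functions of $h\in\mathbb R^A$. Every sum of terms below has boundedly many terms for each $A$. The operator $V(t)$ is a sum of terms of order one.

**Lemma 2.** *For every $N$ there is a Hermitian $\Theta$ such that*

$$
e^{i\Theta}U^2e^{-i\Theta}=D^2\,\mathcal Te^{-i\int_0^1[G(t)+\mathcal E(t)]dt},
$$

*with the following properties.*

*(a) $G$ is a sum of terms of order at most $N$, each vanishing unless $|\omega_S|_*\le\delta_A$.*

*(b) $\Theta$ is a sum of operators $X_SF$ indexed by diagrams of order at most $N$, with $|F|\le CM_{\mathfrak d}/\delta_A$.*

*(c) $\mathcal E$ is a bounded sum of averages of unitary conjugates of sums of terms. Each of these sums has an order $k$ with $N<k\le N(N+1)$.*

*Proof.* Suppose $\Theta(1)=D^{-2}\Theta(0)D^2$, and take $\Theta=\Theta(0)$. The change of frame $e^{i\Theta(t)}$ gives the stated form, with generator

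$$
e^{i\Theta(t)}Ve^{-i\Theta(t)}-\int_0^1e^{iu\Theta(t)}\dot\Theta(t)e^{-iu\Theta(t)}du .
$$

Write $\Theta(t)=\sum_{k\le N}\Theta_k(t)$. The part of order $k$ in this generator is $V_k-\dot\Theta_k$. Here $V_1=V$, and for $k\ge2$ the operator $V_k$ consists of nested commutators of $\Theta_j$'s with one factor $V$ or $\dot\Theta_j$, all with $j<k$.

*Choice of $\Theta_k$.* Fix a smooth cutoff $\chi$ that equals 1 on $[0,\frac12]$ and 0 on $[1,\infty)$. For each term $X_SF(t)$ of $V_k$, include in $\Theta_k(t)$ the operator

$$
X_S\big[1-\chi(|\omega_S|_*/\delta_A)\big]\Big[\frac{\int_0^1F\,dt'}{e^{i\omega_S}-1}+\int_0^tF\,dt'\Big].
$$

This meets the boundary condition and leaves $X_SF\chi$ in $G$. It preserves Hermiticity, because $\omega_S(s^S)=-\omega_S(s)$ and the single-site and multi-site parts of $V_k$ are separately Hermitian. Its time derivative obeys (S3). The operator itself obeys (S3) with an extra factor $1/(\delta_A+y_S^A)$.

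*Commutators.* It remains to check that commuting such an operator, $X_SF$, with a term $X_{S'}F'$ gives a term whose order is the sum of the two orders. The commutator is

$$
X_{S\triangle S'}\big\{[F(s^{S'})-F(s)]F'(s)-F(s)[F'(s^S)-F'(s)]\big\}.
$$

Take $A\cup A'$ as the set of sites. As the list of denominator sets, take both old lists together with $S$. This list and $S\triangle S'$ span $\mathbb F_2^{A\cup A'}$. Enlarging the set of sites only decreases each $y$, so the product of the old bounds supplies all the required denominators.

If $A$ and $A'$ overlap, delete edges from the union of the two trees to get a spanning tree. This only increases the bound.

If they are disjoint and a distance $r$ apart, each flip shifts the fields on the other set by $O(r^{-\alpha})$. A majorant changes by a bounded factor under shifts of size $O(\delta_A)$. The mean value theorem then gives an extra factor $\varphi_\delta(r)$, with $\delta=\min(\delta_A,\delta_{A'})$, for the edge joining the trees. The same argument applies to derivatives.

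If both factors are single-site and on different sites, then $\delta=\Delta_1$. We mark the new edge and the new denominator. If either factor is multi-site, we keep the marks of one such factor and do not delete its marked edge. In both cases we replace $\Delta_1$ by $\Delta$ in the unmarked factors, which increases the bound. Two factors on the same single site give a single-site term.

Induction now gives (a) and (b). Taylor's formula with integral remainder, taken to $N$ commutators, gives (c). ∎

## S4. Sums over diagrams

For $W\supset A$, let $M^W_{\mathfrak d}\ge M_{\mathfrak d}$ be the majorant with $y^A$ replaced by $y^W$. Put $\mu_{\mathfrak d}=(M^W_{\mathfrak d}/b)^\theta$ for a multi-site diagram, and $\mu_{\mathfrak d}=1$ for a flip.

**Lemma 3.** *Fix $n$, and let $\lambda\ge\xi$. Consider sequences $\mathfrak d_1,\dots,\mathfrak d_n$ of flips and multi-site diagrams of bounded order, with $W=\bigcup_tA_t$. Suppose that:*

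- *each $A_t$ with $t\ge2$ meets a set of at most $C\lambda$ sites that contains, and is determined by, the earlier $A$'s;*
- *the flipped sets $S^{(t)}$, $t\in I$, form a basis for the span of all the flipped sets.*

*Then, for $\delta_t\in[\epsilon,\pi]$,*

$$
\sum\mathbb E\Big[\prod_t\mu_{\mathfrak d_t}\prod_{t\in I}\mathbf 1\big(y^W_{S^{(t)}}\le\delta_t\big)\Big]\lesssim L\,(\lambda/\xi)^{n-1}\xi^{|I|-1}\prod_{t\in I}\delta_t .
$$

*Proof.* Fix the combinatorial pattern of the sequence, for which there are boundedly many choices. Let $w=|W|$. Let $n'$ count the multi-site diagrams whose marked site $i_1$ lies in no earlier $A$.

Since $\theta\alpha=d$, a multi-site diagram satisfies

$$
\mu_{\mathfrak d}\le r_{e_1}^{-d}\prod_{e\ne e_1}\min(1,\xi r_e^{-d})\prod_{\nu\ge2}\Big(\frac\epsilon{\Delta+y^W_{S_\nu}}\Big)^\theta ,
$$

and every factor on the right is at most 1.

*Expectation.* By induction on $t$, the flipped sets, the unmarked denominator sets and the $n'$ new marked singletons span $\mathbb F_2^W$. Extend $(S^{(t)})_{t\in I}$ to a basis using these vectors. The basis contains at least $q=\max(0,w-|I|-n')$ unmarked denominator sets. Keep those $q$ denominators, decompose them dyadically, and apply Lemma 1. Because $\theta<1$, each contributes $C\epsilon^\theta\le C/\xi$. The expectation is thus at most $C\xi^{-q}\prod_{t\in I}\delta_t$ times the edge factors.

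*Positions.* Place the sites diagram by diagram. The first site costs $L$. A later diagram that is disjoint from the earlier ones costs $C\lambda$ for its first site. Every other new site is attached along a tree edge and costs $\lesssim\xi$.

If the marked site is new, the marked edge can be chosen among the attaching edges. It then costs only $\sum_{j\ne0}|j|^{-d}\lesssim1$, the sum running over distances within the box. The sum over positions is therefore $\lesssim L(\lambda/\xi)^{n-1}\xi^{w-1-n'}$. Multiplying the two estimates proves the lemma. ∎

We record two consequences. First take $n=2$, $\lambda=\xi$ and equal nonempty flipped sets. For $\delta\in[\epsilon,\pi]$,

$$
\sum_{S\ne\emptyset}\mathbb E\Big[\Big(\sum_{\mathfrak d:\,S}(M_{\mathfrak d}/b)^\theta\Big)^2\mathbf 1(|\omega_S|_*\le\delta)\Big]\lesssim L\delta, \tag{S4}
$$

where the inner sum runs over multi-site diagrams of order at most $N$ with flipped set $S$.

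Next take $n=2$, $\lambda=L$ and $\delta_t=\pi$. This gives $\mathbb E\big(\sum_{\mathfrak d}(M_{\mathfrak d}/b)^\theta\big)^2\lesssim L^2$ for the sum over all multi-site diagrams of a given order $k$. For these diagrams,

$$
M_{\mathfrak d}\le\epsilon^{\eta(1-\theta)(k-2)}(M_{\mathfrak d}/b)^\theta .
$$

The single-site terms of order $k$ have total norm at most $CL\epsilon^{\eta k}$. Since $L$ is polynomial in $1/\epsilon$, we can fix $N$ so that

$$
\|\mathcal E(t)\|_2\le\epsilon^{\kappa+1}. \tag{S5}
$$

## S5. Construction of the frozen spins

The *moves* are the flips and, in regime II only, the multi-site diagrams of order at most $N$ with $S\ne\emptyset$. Two moves are adjacent if their sets $A$ are within distance $\ell$.

A family of moves, with $W=\bigcup A$, is *resonant* in $s$ if:

- it is connected;
- its flipped sets are independent over $\mathbb F_2$;
- every member has $y^W_S\le4\delta_A$;
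- every multi-site member has $M^W_{\mathfrak d}\ge e^{-4}a$.

The last condition has indicator at most $C\rho\,\mu_{\mathfrak d}$. In regime II apply Lemma 3 with $\lambda=v$ and $|I|=n$, using $\rho\Delta=\Delta_1$. In regime I there are at most $L(Cv)^{n-1}$ connected families of $n$ flips, and Lemma 1 applies directly. In both cases

$$
\mathbb E\,\#\{\text{resonant families of }n\text{ moves}\}\lesssim L\Delta_1(v\Delta_1)^{n-1}. \tag{S6}
$$

Let $C_d$ be such that $C_d$ sets of diameter $\ell$ cover a ball of radius $\ell$. Call $s$ *good* if it has no resonant family with $K\le n\le C_dNK$. By (S6), choosing $K$ large makes $\mathbb P(\text{not good})$ smaller than any prescribed power of $\epsilon$.

Call a set $S$ *open* at $s$ in either of two cases:

- $|S|=1$ and $|\omega_S|_*\le\Delta_1$;
- $|\omega_S|_*\le\Delta$ and some multi-site move with flipped set $S$ has $M_{\mathfrak d}\ge a$.

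**Lemma 4.** *For every fixed $m$ there are diagonal operators $Q_x$, with $|Q_x|\le1$, such that:*

*(i) $\|Q-Z\|^2_{\rm av}\lesssim\Delta_1$;*

*(ii) if $|S|\le N$ and both $s$ and $s^S$ are good, then $\sum_x|Q_x(s)-Q_x(s^S)|\le C$;*

*(iii) if in addition $S$ is open at $s$, this sum is at most $C\gamma^m$.*

*Proof.* The proof has five steps.

*Step 1: costs.* For $\sigma\in[-1,1]^\Lambda$, define $\omega_S(s;\sigma)$ by replacing $s_j$ with $\sigma_j$ in each term of $\omega_S$ with $|i-j|>\ell$. Form $y^A_S$ and $M_{\mathfrak d}$ from these detunings, holding $\sigma$ fixed in the minimization. The *cost* of a move is

$$
\max\{y^A_S/\delta_A,\ \ln(a/M_{\mathfrak d})\},
$$

with the second entry omitted for flips.

The cost is unchanged by reversing spins in $A$. It depends on $s$ only within distance $\ell$ of $A$. Replacing $\sigma$ by $\sigma'$ changes it by at most

$$
\frac C{\delta_{\min}}\sum_{i\in A}\ \sum_{|j-i|>\ell}\frac{|\sigma_j-\sigma_j'|}{|i-j|^\alpha}. \tag{S7}
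$$

Call a set *$q$-sparse* if it has at most $q$ points in every set of diameter $\ell$. Over such a set, the sum of $|i-j|^{-\alpha}$ restricted to $|i-j|>\ell$ is $O(q\ell^{-\alpha})$.

Call $\sigma$ *admissible* for $s$ if it differs from $s$ only on a $2NK$-sparse set. In that case the modified and true detunings differ by $O(\gamma\delta_{\min})$, even after a bounded number of spins of $s$ have been reversed.

*Step 2: cascades.* A *cascade at level $t$* for $(s;\sigma)$ is a sequence of moves with two properties. Each move flips a site outside the union of the earlier flipped sets. Each move also has cost at most $t$ in some configuration that agrees with $s$ outside that union.

Two cascades can be concatenated, after discarding moves that flip no new site. Each connected component of a cascade is a cascade, because costs depend on $s$ only within distance $\ell$.

Let $T_t$ be the set of sites flipped by some cascade at level $t$. By concatenating in order of increasing level, we obtain one cascade $\mathcal C$ such that, for every $t\le3$, an initial segment of $\mathcal C$ has level $t$ and flips exactly $T_t$.

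Suppose that $s$ is good and $\sigma$ is admissible. We claim that every component of $\mathcal C$ has fewer than $K$ moves. A new move joins at most $C_dN$ existing components. The first component to reach $K$ moves would therefore have at most $C_dNK$ of them. Its flipped sets are independent, since each contains a new site. By Step 1 it would be a resonant family, contradicting goodness.

It follows that the sites touched by $\mathcal C$ form an $NK$-sparse set. By the same reasoning, each component of $\mathcal C$ is a resonant family.

*Step 3: the map $\Phi$.* Let $\tau_x(s;\sigma)=\inf\{t:x\in T_t\}$. Let $\psi$ equal 0 on $[0,2]$, equal 1 on $[3,\infty)$, and be linear in between. Define

$$
\Phi_x(s;\sigma)=s_x\,\psi(\tau_x(s;\sigma)).
$$

Suppose a move with flipped set $S$ has cost at most 2 at $s$. It has the same cost at $s^S$. Prefixing it to a cascade shows that $T_t(s)=T_t(s^S)\supset S$ for all $t\ge2$. Hence

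$$
\Phi(s;\sigma)=\Phi(s^S;\sigma). \tag{S8}
$$

*Step 4: contraction.* Let $s$ and $s'$ be good and differ only on $S$, with $|S|\le N$. Let $\sigma$ and $\sigma'$ be admissible for $s$ and $s'$ respectively. We claim that

$$
\|\Phi(s;\sigma)-\Phi(s';\sigma')\|_{\ell^1}\le C\,\mathbf 1(s\ne s')+C\gamma\|\sigma-\sigma'\|_{\ell^1}. \tag{S9}
$$

By symmetry it is enough to treat the sites $x\notin S$ with $\tau_x(s;\sigma)\le\tau_x(s';\sigma')$ and $\tau_x(s;\sigma)<3$. Each lies in a component of $\mathcal C$ for $(s;\sigma)$. Boundedly many components come within distance $\ell$ of $S$. These, together with $S$ itself, account for the first term of (S9).

For any other component, its moves in the initial segment of level $\tau_x(s;\sigma)$ also form a cascade for $(s';\sigma')$. The level increases by at most the sum of (S7) over those moves, which bounds the change in $\tau_x$. Now sum over $x$ and over components. Components have bounded size and the touched sites are sparse, so each $|\sigma_j-\sigma_j'|$ receives total weight $O(\ell^{-\alpha}/\delta_{\min})=O(\gamma)$. This proves (S9).

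*Step 5: iteration.* Put

$$
Q^{(0)}(s)=s,\qquad Q^{(k+1)}(s)=\Phi\big(s;Q^{(k)}(s)\big),\qquad Q=Q^{(m)} .
$$

For good $s$, Step 2 shows inductively that $Q^{(k)}(s)$ differs from $s$ only on an $NK$-sparse set. It is thus admissible both for $s$ and for any $s^S$ with $|S|\le N$.

The sites where $Q(s)$ differs from $s$ are covered by resonant families of fewer than $K$ moves, so (S6) gives (i). Iterating (S9) gives (ii).

If $S$ is open, Step 1 shows that the corresponding move has cost at most 2 for every admissible $\sigma$. By (S8), $Q^{(k+1)}(s)=\Phi(s^S;Q^{(k)}(s))$. Compare this with $Q^{(k+1)}(s^S)$ using (S9). The first term of (S9) is now absent, so the difference contracts by $C\gamma$ at each step. This gives (iii). ∎

## S6. Proof of the theorem

Write $G=\sum_SX_Sf_S(s)$. Different flipped sets are orthogonal, so

$$
\|[G,Q]\|_{\rm av}^2=\frac1L\sum_{S\ne\emptyset}\mathbb E\Big[|f_S|^2\sum_x|Q_x(s)-Q_x(s^S)|^2\Big].
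$$

The sum $\sum_S|f_S|^2$ is bounded by a fixed power of $L$. Choose $K$ and $m$ large. Then two kinds of contribution total at most $\epsilon^{2\kappa+2}$: those where $s$ or $s^S$ is not good, and, by Lemma 4(iii), those where $S$ is open.

If $S$ is not open, the single-site terms in $f_S$ vanish. The multi-site terms vanish unless $|\omega_S|_*\le\Delta$, and then they all have $M_{\mathfrak d}\le a$. In regime I this last bound holds because $a=b$. Therefore

$$
|f_S|\le Ca^{1-\theta}b^\theta\,\mathbf 1(|\omega_S|_*\le\Delta)\sum_{\mathfrak d:\,S}(M_{\mathfrak d}/b)^\theta .
$$

Lemma 4(ii) and (S4) now give

$$
\|[G,Q]\|_{\rm av}\lesssim\Gamma+\epsilon^{\kappa+1},\qquad
\Gamma=a^{1-\theta}b^\theta\Delta^{1/2}=b\,\rho^{1-1/\theta}\Delta^{1/2}.
$$

In regime I, $\Gamma=\epsilon^{5/2-5\eta/2}$. In regime II, the exponent of $\epsilon$ in $\Gamma$ is

$$
(2-2\theta)+(1-\theta)\Big(\frac1\theta-1\Big)+\frac12+O(\eta)=\frac\alpha d+\frac12-\frac d\alpha+O(\eta).
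$$

Since $\kappa<\kappa_*$, a small enough $\eta$ gives $\Gamma\le\epsilon^{\kappa+c'}$ for some $c'\in(0,1)$.

Let $\tilde Q_x=e^{-i\Theta}Q_xe^{i\Theta}$. The operator $D$ commutes with $Q_x$. Lemma 2, Duhamel's formula and (S5) yield

$$
\|U^{-2}\tilde QU^2-\tilde Q\|_{\rm av}\lesssim\epsilon^{\kappa+c'} .
$$

Lemma 2(b), together with (S4) at $\delta=\pi$, gives $\|[\Theta,Z]\|_{\rm av}\lesssim\epsilon/\Delta_1+b/\Delta$. Combining this with Lemma 4(i),

$$
\|\tilde Q-Z\|_{\rm av}\lesssim\Delta_1^{1/2}+\epsilon/\Delta_1+b/\Delta .
$$

The right side is bounded by a positive power of $\epsilon$.

Unitary conjugation preserves $\|\cdot\|_{\rm av}$. For even $n\le\epsilon^{-\kappa}$, telescoping gives

$$
\|Z(n)-Z\|_{\rm av}\le2\|\tilde Q-Z\|_{\rm av}+\frac n2\,\|U^{-2}\tilde QU^2-\tilde Q\|_{\rm av}\le C\epsilon^{c/2}
$$

for some $c>0$. Odd $n$ follow from $\|U^\dagger Z_xU+Z_x\|\le2\epsilon$. This proves (3). ∎

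## References

[1] N. Y. Yao, A. C. Potter, I.-D. Potirniche and A. Vishwanath, Phys. Rev. Lett. **118**, 030401 (2017); arXiv:1608.02589.

[2] V. Khemani, A. Lazarides, R. Moessner and S. L. Sondhi, Phys. Rev. Lett. **116**, 250401 (2016).

[3] D. V. Else, B. Bauer and C. Nayak, Phys. Rev. Lett. **117**, 090402 (2016).

[4] D. V. Else, B. Bauer and C. Nayak, Phys. Rev. X **7**, 011026 (2017).

[5] F. Machado, D. V. Else, G. D. Kahanamoku-Meyer, C. Nayak and N. Y. Yao, Phys. Rev. X **10**, 011043 (2020).

[6] D. J. Luitz, R. Moessner, S. L. Sondhi and V. Khemani, Phys. Rev. X **10**, 021046 (2020).

[7] J. Zhang *et al.*, Nature **543**, 217 (2017).

[8] V. Khemani, R. Moessner and S. L. Sondhi, arXiv:1910.10745.

[9] M. Ippoliti, K. Kechedzhi, R. Moessner, S. L. Sondhi and V. Khemani, PRX Quantum **2**, 030346 (2021).

[10] A. Kyprianidis *et al.*, Science **372**, 1192 (2021).

[11] Yu. Kagan and L. A. Maksimov, Sov. Phys. JETP **60**, 201 (1984).

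[12] W. De Roeck and F. Huveneers, Commun. Math. Phys. **332**, 1017 (2014).

[13] A. Lerose, B. Žunkovič, A. Silva and A. Gambassi, arXiv:1811.05513.

[14] W.-H. Li, X. Deng and L. Santos, Phys. Rev. Lett. **127**, 260601 (2021).

[15] C. Cheng, arXiv:2306.10691.

[16] V. Chulaevsky, arXiv:1604.08534 and arXiv:1606.05618.

[17] I. V. Gornyi, A. D. Mirlin, D. G. Polyakov and A. L. Burin, Ann. Phys. (Berlin) **529**, 1600360 (2017).

[18] L. Rademaker and D. A. Abanin, arXiv:1910.04421.

[19] A. L. Burin, Phys. Rev. B **91**, 094202 (2015).

[20] T. Kuwahara and K. Saito, Phys. Rev. Lett. **126**, 030604 (2021).

[21] C.-G. Esseen, Z. Wahrsch. Verw. Gebiete **5**, 210 (1966).

[22] D. A. Abanin, W. De Roeck, W. W. Ho and F. Huveneers, Commun. Math. Phys. **354**, 809 (2017).
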